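\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cT{\mathscr{T}}
\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\fA{\mathfrak{A}}
\def\fG{\mathfrak{G}}
\def\fK{\mathfrak{K}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fP{\mathfrak{P}}
\def\fm{\mathfrak{m}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\add{\operatorname{add}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\sHom{\operatorname{\underline{Hom}}}
\def\supp{\operatorname{supp}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
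\newtheorem{Notation}[Lemma]{Notation}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Grassmannian categories of infinite rank]
{Cluster tilting in Grassmannian categories of infinite rank, and the
relation to flags of fountains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is a family of $2$-Calabi-Yau triangulated
categories $\sD = \sD_k$, one for each integer $k \geq 2$.  The first
member is the cluster category of type $A_{\infty}$ of Holm and
J\o rgensen \cite{HJ}, taken over $\BC$.  We extend their three main
theorems to the whole family.

Those theorems say that the maximal $1$-orthogonal subcategories of
$\sD_2$ correspond to triangulations of the $\infty$-gon, that the
functorially finite ones correspond to the triangulations which are
locally finite or have a fountain, and that the latter subcategories
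form a cluster structure.  Versions have since been obtained for
torsion pairs \cite{Ng}, higher Calabi-Yau dimension \cite{HJ2}, the
infinite strip \cite{LP}, discs with several accumulation points
\cite{GHJ}, and completions \cite{Fisher}, \cite{PY}, \cite{ACFGS2}.
In each case the indecomposable objects are modelled by arcs.

The categories $\sD_k$ are due to August, Cheung, Faber, Gratz, and
Schroll \cite{ACFGS1}.  Let $\sB$ be the category of graded maximal
Cohen-Macaulay modules over $\BC[x,y]/(x^k)$, where $\deg x = 1$ and
$\deg y = -1$.  Let $\sC$ be the subcategory of generically free
modules, and $\sD$ its stable category.  For $k \geq 3$ these
categories are wild.  However, by \cite{ACFGS1} the modules of rank one
in $\sC$ are indexed by the $k$-subsets $J$ of $\BZ$, and
$\Ext^1(M(I),M(J))$ vanishes exactly when $I$ and $J$ do not cross.
Here $I$ and $J$ {\em cross} if there are integers $a < b < c < d$
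which lie alternately in $I \setminus J$ and in $J \setminus I$.

The cluster tilting subcategories for $k = 2$ are described in
\cite{ACFGS2}.  Faber asks what happens for $k \geq 3$ in
\cite[question 4.21(2)]{Faber}, and we know of no earlier result on
this case.  We begin with the following.

{\bf Theorem A. }
{\em
The assignment $\fA \mapsto \add \{\, M(J) \mid J \in \fA \,\}$ is a
bijection from the maximal non-crossing collections of $k$-subsets of
$\BZ$ to the maximal $1$-orthogonal subcategories of $\sD$ whose
indecomposable objects have rank one.
}

To decide functorial finiteness, we let a fountain be a set of
integers.  A set $K$ with fewer than $k$ elements is a {\em
right-fountain} of $\fA$ if $\fA$ has members $K \cup Q$ with the whole
of $Q$ arbitrarily far to the right.  {\em Left-fountains} are defined
symmetrically.

{\bf Theorem B. }
{\em
Let $\fA$ be a maximal non-crossing collection.  Its left-fountains and
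its right-fountains form two flags of the same length $r \leq k-1$,
\[
  L_0 \subset L_1 \subset \cdots \subset L_r,
  \qquad
  R_0 \subset R_1 \subset \cdots \subset R_r,
\]
with $|L_m| = |R_m| = m$.  The corresponding subcategory of $\sD$ is
functorially finite, that is, cluster tilting, if and only if the two
flags are equal.
}

We also determine which pairs of flags occur.  In particular, every
flag of length at most $k-1$ comes from a cluster tilting subcategory.
The next result has no restriction on ranks.

{\bf Theorem C. }
{\em
The cluster tilting subcategories of $\sD$ form a cluster structure in
the sense of \cite{BIRS}.
}

The larger category $\sB$ contains a {\em monomial module} $M(A)$ for
each $A \subset \BZ$ with at most $k$ elements; see Definition
\ref{def:monomial}.  Here only flags of full length give cluster
tilting subcategories.

{\bf Theorem D. }
{\em
The cluster tilting subcategories of $\sB$ whose indecomposable objects
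are monomial are precisely the subcategories
\[
  \add \{\, M(A) \mid A \in \fA \cup \{ F_1, \ldots, F_{k-1} \} \,\},
\]
where $\fA$ is a maximal non-crossing collection whose two flags are
both equal to a flag $F_0 \subset \cdots \subset F_{k-1}$.
}

Three comments may help to place the results.

(1) For $k = 2$ each indecomposable object of $\sD$ has rank one.  The
case $r = 0$ is that of locally finite triangulations, and $L_1 = R_1$
is a fountain in the sense of \cite{HJ}.  So Theorems A, B, and C
specialise to the theorems of \cite{HJ} over $\BC$.  Theorem D
specialises to the classification in \cite{Fisher}, \cite{PY}, and
\cite{ACFGS2}.

(2) For $k \geq 3$ there are indecomposable modules of higher rank.  We
do not classify the subcategories which contain them, but Theorem A has
to show that none of them is orthogonal to $\fA$.  For finite
Grassmannians this is known from Jensen, King, and Su \cite{JKS} and
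the purity theorem of \cite{DKK} and \cite{OPS}, and we use both.  The
difficulty in passing to $\BZ$ is that $\fA$ can leave a hole at
infinity.  We show that the hole is filled by the unions
$L_p \cup R_q$, and that the corresponding modules are summands of
extensions between fountains.

(3) Infinite maximal non-crossing collections appear in the work of
Gratz and Korff on cluster algebras \cite{GK}.  The equality of lengths
in Theorem B extends Bleak's observation, recorded in \cite{HJ}, that a
triangulation with a right-fountain also has a left-fountain.

Section \ref{sec:basic} sets up the categories and Section
\ref{sec:Ext} computes extensions.  Section \ref{sec:fountains}
contains the combinatorics of fountains.  Theorems A and B are
completed in Section \ref{sec:tilting}, Theorem C in Section
\ref{sec:structure}, and Theorem D in Section \ref{sec:B}.  Section
\ref{sec:questions} lists two open problems.

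\begin{Notation}
Subcategories are full and closed under isomorphisms, finite direct
sums, and direct summands.

For $A,B \subseteq \BZ$, we write $A < B$ if each element of $A$ is
smaller than each element of $B$; this holds if either set is empty.
We write $A + u$ for $A \cup \{ u \}$.  A {\em window} is a finite
interval $W$ of $\BZ$, and a {\em $k$-interval} is a window with $k$
elements.  The {\em trace} of $A$ on $W$ is $A \cap W$, and $\fN|_W$
is the set of traces of the members of a collection $\fN$.
\end{Notation}

\section{Basic properties of the categories $\sB$, $\sC$, and $\sD$}
\label{sec:basic}

We first give a concrete model of the categories and collect what is
needed from \cite{ACFGS1}.

\begin{Setup}
Fix $k \geq 2$.  Let $S = \BC[x,y]/(x^k)$ with $\deg x = 1$,
$\deg y = -1$, and let $\Lambda = \BC[t]/(t^k)$.  The objects of $\sB$
are the finitely generated graded $S$-modules on which $y$ acts
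injectively, and morphisms have degree $0$.  The subcategory $\sC$
consists of the $M$ for which $M[y^{-1}]$ is graded free over
$S[y^{-1}]$.

Both are $\Hom$-finite Krull-Schmidt Frobenius categories, and their
indecomposable projective objects are the shifts of $S$.  The stable
category of $\sC$ is $\sD$, with suspension $\Sigma$.
\end{Setup}

\begin{Remark}
[Filtrations]
For $M \in \sB$, put $V(M) = M/(y-1)M$ and let $t$ act on it as $x$.
The graded pieces $M_i$ embed into $V(M)$.  In this way, an object of
$\sB$ is the same as a finite dimensional $\Lambda$-module $V(M)$ with
subspaces
\[
  M_i \supseteq M_{i+1} \supseteq tM_i \qquad (i \in \BZ)
\]
such that $M_i = V(M)$ for $i \ll 0$ and $M_i = 0$ for $i \gg 0$.
Morphisms are the $\Lambda$-linear maps which preserve the filtrations.
The object $M$ is in $\sC$ if and only if $V(M)$ is free, and the rank
of $M$ is then the rank of $V(M)$.

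We write $\gr_i M = M_i/M_{i+1}$ and
$\supp M = \{\, i \mid \gr_i M \neq 0 \,\}$.  A complex
$0 \to M' \to M \to M'' \to 0$ is exact if each $\gr_i$ makes it exact.
\end{Remark}

\begin{Definition}
\label{def:monomial}
Let $A = \{ a_1 < \cdots < a_m \}$ with $m \leq k$.  The {\em monomial
module} $M(A)$ is given by
\[
  V(M(A)) = \BC[t]/(t^m), \qquad
  M(A)_i = t^{|A \cap (-\infty,i)|} V(M(A)).
\]
It has support $A$, and it is indecomposable if $A \neq \emptyset$.  If
$\fN$ is a collection of such sets, then $\add \fN$ denotes
$\add \{\, M(A) \mid A \in \fN \,\}$.
\end{Definition}

We identify a morphism out of $M(A)$ with the image of $1$.  Thus
\begin{equation}
\label{equ:Hom}
  \Hom(M(A),Y) = \{\, v \in V(Y) \mid t^m v = 0, \;\:
  t^{s-1}v \in Y_{a_s} \mbox{ for } 1 \leq s \leq m \,\}.
\end{equation}
In particular, let $I = \{ i_1 < \cdots < i_k \}$ and
$J = \{ j_1 < \cdots < j_k \}$, let $0 \leq e < k$, and let
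$u \in \Lambda$ be a unit.  Then
\begin{equation}
\label{equ:Hom1}
  t^e u \in \Hom(M(I),M(J))
  \;\Leftrightarrow\;
  i_s \leq j_{s+e} \mbox{ for } 1 \leq s \leq k-e.
\end{equation}

\begin{Remark}
[Known results]
\label{rmk:known}
By \cite[thms.\ A and B, prop.\ 3.12]{ACFGS1}, the objects of rank one
in $\sC$ are the $M(J)$ with $|J| = k$; we have
$\Ext^1(M(I),M(J)) = 0$ if and only if the $k$-subsets $I$ and $J$ do
not cross; and $\sD$ is $2$-Calabi-Yau.  The module $M(J)$ is
projective precisely when $J$ is a $k$-interval.  The equivalence
between $\sD_2$ and the category of \cite{HJ} is proved in
\cite{ACFGS2}.
\end{Remark}

\begin{Remark}
[Duality]
\label{rmk:duality}
Let $V(M^*)$ be the $\BC$-dual of $V(M)$, and let $(M^*)_i$ be the
annihilator of $M_{1-i}$.  This defines an exact duality on $\sB$ which
preserves $\sC$ and satisfies $M(A)^* \cong M(-A)$.
\end{Remark}

\section{Extensions in the category $\sB$}
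\label{sec:Ext}

Here we relate extensions of monomial modules to weak separation, a
notion of Leclerc and Zelevinsky \cite{LZ}.

\begin{Definition}
Write $A \rhd B$ if no element of $B \setminus A$ lies between two
elements of $A \setminus B$.  Two finite sets are {\em weakly
separated} if they can be named $A$ and $B$ so that $|A| \geq |B|$ and
$A \rhd B$.  A collection is weakly separated if any two members are.
\end{Definition}

\begin{Remark}
\label{rmk:ws}
(i) Two $k$-subsets are weakly separated if and only if they do not
cross.

(ii) If $J \rhd A$ and $J \rhd B$, then $J \rhd A \cup B$.

(iii) An interval $I$ satisfies $I \rhd B$ for each $B$.  Hence every
maximal non-crossing collection contains all $k$-intervals.

(iv) Weak separation passes to the traces $A'$, $B'$ on a window.
Indeed, suppose $|A| \geq |B|$ and $A \rhd B$.  Then $A' \rhd B'$.  If
$|A'| < |B'|$, then $A \setminus B$ has an element outside the window,
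say to its right.  This forces $B' \setminus A' < A' \setminus B'$, so
$B' \rhd A'$.
\end{Remark}

\begin{Lemma}
\label{lem:union}
Suppose that $A \setminus B < B \setminus A$ and $|A \cup B| \leq k$,
and put $e = |A \setminus B|$.  There is an exact sequence
\[
  0 \to M(B)
  \xrightarrow{\binom{t^e}{1}} M(A \cup B) \oplus M(A \cap B)
  \xrightarrow{(1,\,-t^e)} M(A) \to 0.
\]
\end{Lemma}

\begin{proof}
The four components are morphisms by \eqref{equ:Hom}, and the
composition is zero.  Choose $c$ with
$A \setminus B \subset (-\infty,c)$ and
$B \setminus A \subset [c,\infty)$.  For $i < c$, the two components
$1$ induce isomorphisms on $\gr_i$.  For $i \geq c$, the two components
$t^e$ do.  In either case $\gr_i$ makes the sequence exact.
\end{proof}

\begin{Lemma}
\label{lem:local}
Let $X \in \sC$.  For every sufficiently large window $W$, we have
\[
  \Ext^1(M(A),X) \cong \Ext^1(M(A \cap W),X)
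\]
for all $A$ with $|A| \leq k$.
\end{Lemma}

\begin{proof}
Let $X' \in \sC$ and $Z \in \sB$, and choose a surjection $P \to X'$
with $P$ projective.  If $\supp X' < \supp Z$, then $\Hom(Z,X') = 0$.
If $\supp Z < \supp P$, then each $\Lambda$-linear map
$V(Z) \to V(P)$ is a morphism.  As $V(P) \to V(X')$ splits, each
morphism $Z \to X'$ then factors through $P$.

So for large $W$ we have $\sHom(Z,\Sigma^j X) = 0$ for $j = 0,1,2$
whenever $\supp Z$ lies on one side of $W$.  Let $A^-$, $A^0$, $A^+$ be
the parts of $A$ to the left of $W$, in $W$, and to the right of $W$.
Lemma \ref{lem:union} gives exact sequences
\begin{gather*}
  0 \to M(A^+) \to M(A) \to M(A^- \cup A^0) \to 0, \\
  0 \to M(A^0) \to M(A^- \cup A^0) \to M(A^-) \to 0,
\end{gather*}
and the lemma follows from their long exact sequences.
\end{proof}

\begin{Lemma}
\label{lem:Ext}
Let $|J| = k$ and $|A|, |B| < k$.
\begin{enumerate}
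  \item  $\Ext^1(M(A),M(J)) = 0 \Leftrightarrow J \rhd A
  \Leftrightarrow \Ext^1(M(J),M(A)) = 0$.

  \item  $\Ext^1(M(A),M(B)) = 0 \Leftrightarrow
  B \setminus A < A \setminus B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Enlarge $A$ to a $k$-subset $A'$ by adding elements far to the
right.  Then $A'$ and $J$ are weakly separated if and only if
$J \rhd A$.  The first equivalence follows from Lemma \ref{lem:local}
and Remark \ref{rmk:known}, and the second follows by duality.

(2) Choose $P < A \cup B$ with $|P| = k - |B|$.  Then
$\Hom(M(A),M(P)) = 0$.  Also $\Ext^1(M(A),M(P)) = 0$, since in an
extension $E$ of $M(A)$ by $M(P)$, the submodule $E_{1+\max P}$ of
$V(E)$ provides a splitting.  The exact sequence
$0 \to M(B) \to M(P \cup B) \to M(P) \to 0$ therefore gives
\[
  \Ext^1(M(A),M(B)) \cong \Ext^1(M(A),M(P \cup B)).
\]
By (1) this vanishes if and only if $P \cup B \rhd A$, which means
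$B \setminus A < A \setminus B$.
\end{proof}

The next result transfers a theorem of \cite{JKS} to $\sC$.

\begin{Proposition}
\label{pro:JKS}
Let $W$ be a window with at least $k+2$ elements, and let $\fP$ be a
maximal non-crossing collection of $k$-subsets of $W$.  If
$X \in \sC$ has support in $W$ and $\Ext^1(M(J),X) = 0$ for each
$J \in \fP$, then $X \in \add \fP$.
\end{Proposition}

\begin{proof}
We can assume $W = [1,n]$.  An object of the Grassmannian cluster
category of \cite{JKS} is a representation of the double cyclic quiver
on $n$ vertices which is free of finite rank over $\BC[[t]]$ and
satisfies $xy = yx = t$ and $x^k = y^{n-k}$.  Viewing the maps $y$ as
inclusions, this is a chain of lattices
\[
  N_1 \supseteq N_2 \supseteq \cdots \supseteq N_{n+1} = t^k N_1
  \quad \mbox{with} \quad tN_i \subseteq N_{i+1}.
\]
The rank one object $N(J)$ has
$N(J)_i = t^{|J \cap [1,i)|}\BC[[t]]$.  By \cite[sec.\ 5]{JKS} and
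\cite[thm.\ 3.3]{OPS}, the sum of the $N(J)$ for $J \in \fP$ is a
cluster tilting object.  In particular, if $\Ext^1(N(J),N) = 0$ for
each $J \in \fP$, then $N$ is a direct sum of such $N(J)$.

The formula $\pi(N)_i = N_i/N_{n+1}$ for $1 \leq i \leq n+1$ defines an
exact functor to the objects of $\sC$ with support in $W$, and
$\pi N(J) = M(J)$.  By lifting $V(X)$ to a free $\BC[[t]]$-module and
taking preimages of the $X_i$, we can write $X = \pi N$.

Consider an extension $0 \to N \to E \to N(J) \to 0$ with $J \in \fP$.
Its image under $\pi$ has a section.  Lift this to a $\BC[[t]]$-linear
map $N(J)_1 \to E_1$.  The lift respects the chains, because $E_i$ is
the preimage of $\pi(E)_i$.  Its composition with $E \to N(J)$ is
congruent to $1$ modulo $t^k$, hence invertible.  So the extension
splits.  It follows that $N$ is a sum of objects $N(J)$ with
$J \in \fP$, and $X \in \add \fP$.
\end{proof}

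\section{Non-crossing collections and their fountains}
\label{sec:fountains}

We now describe the behaviour of a maximal non-crossing collection at
infinity.  The arguments are purely combinatorial.

\begin{Definition}
Let $p + q \geq 1$.  A sequence $I_1, I_2, \ldots$ of $k$-subsets has
{\em type} $(p,K,q)$ if $I_n$ is a disjoint union
$P_n \cup K \cup Q_n$ with $|P_n| = p$ and $|Q_n| = q$, where the
elements of $P_n$ tend to $-\infty$ and those of $Q_n$ tend to
$+\infty$.

If a collection contains such a sequence, then $K$ is called a {\em
limit} of the collection.  It is a {\em left-fountain} if the sequence
can be chosen with $q = 0$, and a {\em right-fountain} if it can be
chosen with $p = 0$.
\end{Definition}

Each sequence of distinct $k$-subsets has a subsequence of some type.
If a collection contains all $k$-intervals, then $\emptyset$ is both a
left- and a right-fountain.

We need the purity theorem of \cite{DKK} and \cite{OPS}: every maximal
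weakly separated collection of subsets of a window with $n$ elements
has $\binom{n}{2} + n + 1$ members.  We also need an observation.  If
$D$ and $D'$ are non-empty $m$-subsets of $(-\infty,b)$ and $D + b$ is
weakly separated from $D'$, then
\begin{equation}
\label{equ:right}
  D' \setminus D < D \setminus D',
  \quad \mbox{so} \quad
  \min D' \leq \min D \mbox{ and } \max D' \leq \max D.
\end{equation}
The counting argument in the next lemma goes back to \cite{LZ}; see
also \cite{DKK}.

\begin{Lemma}
\label{lem:LZ}
Let $\fN$ be a maximal weakly separated collection of subsets of
$[a,b]$.
\begin{enumerate}
  \item  For $0 \leq m \leq b-a$, there is an $m$-subset $D$ of
  $[a,b-1]$ such that $D$ and $D+b$ are in $\fN$.

  \item  For each window $W \subseteq [a,b]$, the collection $\fN|_W$
  is maximal weakly separated in $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $n = b-a+1$.  The collection $\fN|_{[a,b-1]}$ is weakly separated,
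so by purity it has at most $|\fN| - n$ members.  Hence at least $n$
sets $D \subseteq [a,b-1]$ have $D, D+b \in \fN$.  By
\eqref{equ:right}, two such sets of the same size are equal.  So there
is exactly one of each size $0, \ldots, n-1$, which proves (1).  It
also shows that $\fN|_{[a,b-1]}$ has exactly $|\fN| - n$ members, so it
is maximal.  Symmetry and induction give (2).
\end{proof}

Give the power set $2^{\BZ}$ the product topology, in which it is
compact.

\begin{Lemma}
\label{lem:completion}
Let $\fN$ be a weakly separated collection of finite subsets of $\BZ$
which contains all $k$-intervals.  There is a closed set
$\fM \subseteq 2^{\BZ}$ containing $\fN$ with the following properties.
\begin{enumerate}
  \item  For each window $W$, the collection $\fM|_W$ is maximal weakly
  separated in $W$.

  \item  Each member of $\fM$ with more than $k$ elements is an
  interval, possibly unbounded.
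\end{enumerate}
\end{Lemma}

We call $\fM$ a {\em completion} of $\fN$.  By (1), its finite members
are pairwise weakly separated.

\begin{proof}
For each $n$, the maximal weakly separated collections in $[-n,n]$
which contain $\fN|_{[-n,n]}$ form a finite non-empty set.  By Lemma
\ref{lem:LZ}(2) these sets form an inverse system, so there is a
compatible choice of collections $\fM_n$.  Let $\fM$ consist of the $A$
with $A \cap [-n,n] \in \fM_n$ for all $n$.  It is closed, it contains
$\fN$, and $\fM|_{[-n,n]} = \fM_n$.  This gives (1).

If (2) fails, then some trace $B$ of a member of $\fM$ has more than
$k$ elements and omits an integer $z$ with $\min B < z < \max B$.
There are at least $k$ integers strictly between $\min B$ and $\max B$,
so among them is a $k$-interval $I$ containing $z$.  Then $B \rhd I$
fails, contradicting (1).
\end{proof}

\begin{Setup}
\label{set:K}
From now on, when $\fA$ is a maximal non-crossing collection of
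$k$-subsets of $\BZ$, we put
\[
  \fK = \{\, K \subset \BZ \mid |K| < k
        \mbox{ and } J \rhd K \mbox{ for each } J \in \fA \,\}.
\]
The largest size $r$ of a member of $\fK$ is the {\em depth} of $\fA$.
Such an $\fA$ is fixed for the rest of this section.
\end{Setup}

\begin{Lemma}
\label{lem:K1}
\begin{enumerate}
  \item  Let $U$ be a union of members of $\fK$.  If $|U| < k$ then
  $U \in \fK$, and if $|U| = k$ then $U \in \fA$.

  \item  Suppose that $\fA$ contains a sequence of type $(p,K,q)$.
  Then $K \in \fK$, and each $K' \in \fK$ satisfies
  \begin{align*}
    K \setminus K' < K' \setminus K & \quad \mbox{if } p > 0, \\
    K' \setminus K < K \setminus K' & \quad \mbox{if } q > 0, \\
    K' \subseteq K & \quad \mbox{if } p > 0 \mbox{ and } q > 0.
  \end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from Remark \ref{rmk:ws}(ii) and the maximality of
$\fA$.  For (2), let $I_n$ be the sequence and let $J \in \fA$.  Take
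the traces of $J$ and $I_n$ on a window containing $J \cup K$, with $n$
large.  This shows $J \rhd K$, so $K \in \fK$.  The other claims follow
from $I_n \rhd K'$ for large $n$.
\end{proof}

\begin{Lemma}
\label{lem:K2}
\begin{enumerate}
  \item  Each non-empty $K \in \fK$ has an element $z$ such that
  $K \setminus \{ z \} \in \fK$.

  \item  $\fK$ is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $J \in \fA$ the set $J \setminus K$ is non-empty.  Say that
$z \in K$ is {\em left-blocked} by $J$ if $z \in J$ and some
$w \in K \setminus J$ has $z < w < J \setminus K$.  Say that it is {\em
right-blocked} by $J$ if $z \in J$ and some $w \in K \setminus J$ has
$J \setminus K < w < z$.  As $J \rhd K$, the relation
$J \rhd K \setminus \{ z \}$ can only fail in one of these two cases.

The element $\max K$ is never left-blocked.  Let $z$ be the least
element of $K$ which is not left-blocked by any member of $\fA$.  It is
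enough to show that $z$ is never right-blocked.

Suppose that $J'$ right-blocks $z$.  Let $w'$ be the largest element of
$K \setminus J'$ with $J' \setminus K < w' < z$.  By the choice of $z$,
some $J \in \fA$ left-blocks $w'$.  So $w' \in J$, and there is
$w \in K \setminus J$ with $w' < w < J \setminus K$.  Pick
$j' \in J' \setminus K$ and $j \in J \setminus K$.  Then
\[
  j' < w' < w < j, \qquad
  j' \in J' \setminus J, \qquad
  w', j \in J \setminus J'.
\]
Since $J$ and $J'$ do not cross, $w \notin J'$.  The choice of $w'$ and
the fact that $z \in J'$ now give $z < w$.  Then $z \notin J$, since
$J$ does not left-block $z$.  So $j' < w' < z < j$ is a crossing of $J$
and $J'$, a contradiction.

(2) Suppose that $\fK$ is infinite, and let $m$ be the least size of
which it has infinitely many members.  By (1) there are an $(m-1)$-set
$K_0$ and an infinite set $Z$, disjoint from $K_0$, with
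$K_0 + z \in \fK$ for all $z \in Z$.  Since $k-m+1 \geq 2$, we can
choose a $(k-m+1)$-subset $Z'$ of $Z$ such that some
$z \in Z \setminus Z'$ lies between two elements of $Z'$.  Then
$K_0 \cup Z' \in \fA$ by Lemma \ref{lem:K1}(1), but
$K_0 \cup Z' \rhd K_0 + z$ fails.  This is a contradiction.
\end{proof}

\begin{Proposition}
\label{pro:existence}
For each $0 \leq m \leq r$, the collection $\fA$ has a left-fountain
and a right-fountain with $m$ elements.
\end{Proposition}

\begin{proof}
By symmetry it is enough to find the right-fountain, and we can assume
$m \geq 1$.  Lemma \ref{lem:K2}(1) gives $K \in \fK$ with $|K| = m$.
Let $a_0 = \min K$ and let $\fM$ be a completion of
$\fA \cup \{ K \}$.  Write $\fM^u$ for the set of all
$A \cap (-\infty,u]$ with $A \in \fM$.

Let $u > \max K$.  For each $a \leq a_0$, Lemma \ref{lem:LZ}(1) gives
an $m$-subset $D$ of $[a,u-1]$ with $D, D+u \in \fM|_{[a,u]}$.  Since
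$D+u$ is weakly separated from $K$, we have $D \subseteq [a_0,u-1]$ by
\eqref{equ:right}.  So a single set works for arbitrarily small $a$.
As $\fM$ is compact, we obtain an $m$-set $D_u$ with
\[
  D_u \subseteq [a_0,u-1], \qquad D_u \in \fM^u,
  \qquad D_u + u \in \fM^u.
\]

Using Lemma \ref{lem:K2}(2), choose $c$ larger than all elements of all
members of $\fK$.  Let $\fG$ be the finite set of $m$-subsets of
$[a_0,c]$.  We claim that
\begin{equation}
\label{equ:claim}
  \mbox{there are $D \in \fG \cap \fM$ and $u > c$ with
  $D + u \in \fM^u$.}
\end{equation}
Let $U$ be the set of $u > c$ such that $D + u \in \fM^u$ for some
$D \in \fG$.  It contains $c+1$, since $D_{c+1} \in \fG$.

If $U$ is infinite, then one $D$ works for infinitely many $u$.  This
$D$ is in $\fM$ because $\fM$ is closed, and \eqref{equ:claim} holds.

If $U$ is finite, let $u = \max U$ and pick $D' \in \fG$ with
$D' + u \in \fM^u$.  This set is weakly separated from $D_u$, so
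$\max D_u \leq \max D'$ by \eqref{equ:right}.  Hence $D_u \in \fG$.
Choose $A \in \fM$ with $A \cap (-\infty,u] = D_u$.  If $A \neq D_u$,
then $\min(A \setminus D_u)$ is an element of $U$ larger than $u$,
which is impossible.  So $D_u \in \fM$, and \eqref{equ:claim} holds
with $D = D_u$.

Take $D$ and $u$ as in \eqref{equ:claim}, and $J \in \fM$ with
$J \cap (-\infty,u] = D+u$.  Since $D \in \fM$ we have $D \in \fK$, so
$D < c < u$.  Thus $J$ is not an interval, and $|J| \leq k$ by Lemma
\ref{lem:completion}(2).  Moreover, $J$ is weakly separated from all
members of $\fA$, and $J \notin \fK$ because $u \in J$.  Hence
$J \in \fA$.

We have shown that for each large $c$ there is $J \in \fA$ such that
$J \cap (-\infty,c]$ is an $m$-set in $\fK$.  As $\fK$ is finite, one
such set occurs for arbitrarily large $c$.  It is a right-fountain.
\end{proof}

\begin{Theorem}
\label{thm:flags}
For each $0 \leq m \leq r$, the collection $\fA$ has a unique
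left-fountain $L_m$ and a unique right-fountain $R_m$ with $m$
elements, and it has no other limits.  Moreover:
\begin{enumerate}
  \item  $L_0 \subset \cdots \subset L_r$ and
  $R_0 \subset \cdots \subset R_r$.

  \item  $L_m \setminus K < K \setminus L_m$ and
  $K \setminus R_m < R_m \setminus K$ for each $K \in \fK$.  In
  particular, $L_p \setminus R_q < R_q \setminus L_p$ for all $p$, $q$.

  \item  If $L_m = R_m$, then this is the only $m$-set in $\fK$.

  \item  If $r < k-1$, then $L_r = R_r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each limit is in $\fK$, so it has at most $r$ elements.  Let $K$ and
$K'$ be limits of sequences with $q > 0$.  Lemma \ref{lem:K1}(2) gives
both $K' \setminus K < K \setminus K'$ and
$K \setminus K' < K' \setminus K$, so one of the two sets contains the
other.  The same holds for sequences with $p > 0$.  Together with
Proposition \ref{pro:existence}, this proves the first assertion and
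(1).

Part (2) is contained in Lemma \ref{lem:K1}(2).  If $L_m = R_m$ and
$K \in \fK$, then (2) shows that one of $K$ and $L_m$ contains the
other, whence (3).  For (4), suppose $L_r \neq R_r$ and let $q$ be
minimal with $R_q \not\subseteq L_r$.  Then $L_r \cup R_q$ has $r+1$
elements.  If $r + 1 < k$, it belongs to $\fK$ by Lemma
\ref{lem:K1}(1), contradicting the definition of $r$.
\end{proof}

There are no further restrictions on the flags.

\begin{Proposition}
\label{pro:realisation}
Let $0 \leq s \leq k-1$.  Let $L'_0 \subset \cdots \subset L'_s$ and
$R'_0 \subset \cdots \subset R'_s$ be flags with $|L'_m| = |R'_m| = m$
and $L'_p \setminus R'_q < R'_q \setminus L'_p$ for all $p$, $q$.  If
$s < k-1$, assume $L'_s = R'_s$.  Then these are the two flags of
fountains of some maximal non-crossing collection.
\end{Proposition}

\begin{proof}
For large $N$ and $0 \leq m \leq s$, consider the $k$-subsets
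\[
  [-N-k+m+1,-N] \cup L'_m, \qquad R'_m \cup [N,N+k-m-1],
\]
and, if $s < k-1$, also $\{ -N \} \cup R'_s \cup [N,N+k-s-2]$.  Choose
infinitely many sets of each form, for each $m$, such that the values
of $N$ for any two chosen sets differ by more than $k$.

The chosen sets do not cross.  For $I$ of the first form and $J$ of the
second, we have $I \setminus J < J \setminus I$.  For two sets of the
third form, the one with smaller $N$ is in the relation $\rhd$ to the
other.  In the remaining cases, one of the two set differences is an
interval.

Extend to a maximal non-crossing collection.  It has the required
fountains, so its depth is at least $s$.  If $s < k-1$, then the sets
of the third form give a sequence of type $(1,R'_s,k-s-1)$.  By Lemma
\ref{lem:K1}(2) the depth is then at most $s$.
\end{proof}

We finish by filling the hole which $\fA$ leaves at infinity.

\begin{Proposition}
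\label{pro:filling}
The collection
\[
  \widehat{\fA} = \fA \cup \{\, L_p \cup R_q \mid
  0 \leq p,q \leq r, \;\: |L_p \cup R_q| < k \,\}
\]
is maximal among the weakly separated collections of subsets of $\BZ$
with at most $k$ elements.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:K1}, the added unions are in $\fK$, and a union
$L_p \cup R_q$ with $k$ elements is in $\fA$.  Let $U = L_p \cup R_q$
and $U' = L_{p'} \cup R_{q'}$.  If neither contains the other, then we
can assume $p > p'$ and $q < q'$.  We get
$U \setminus U' \subseteq L_p \setminus R_{q'}$ and
$U' \setminus U \subseteq R_{q'} \setminus L_p$, so
$U \setminus U' < U' \setminus U$ by Theorem \ref{thm:flags}(2).  Hence
$\widehat{\fA}$ is weakly separated.

Suppose that $K \notin \widehat{\fA}$ has $m \leq k$ elements and is
weakly separated from all members of $\widehat{\fA}$.  Then
$K \in \fK$, so $m \leq r$.  Let $p$ and $q$ be maximal with
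$L_p \subseteq K$ and $R_q \subseteq K$.  Since
$K \neq L_p \cup R_q$, we have $p,q < m$.  Write
$L_{p+1} = L_p + \lambda$ and $R_{q+1} = R_q + \rho$.  Neither
$\lambda$ nor $\rho$ is in $K$, so Theorem \ref{thm:flags}(2) gives
\[
  \lambda < z < \rho \quad \mbox{for each }
  z \in K \setminus (L_p \cup R_q).
\]
In particular, $\lambda \neq \rho$.

We have $|L_{p+1} \cup R_{q+1}| \leq (m-1) + 2$.  On the other hand,
$L_m \neq R_m$ by Theorem \ref{thm:flags}(3), so
$|L_m \cup R_m| \geq m+1$.  Raising the indices one at a time, we find
$U = L_{p'} \cup R_{q'}$ with $p' > p$, $q' > q$, and
$|U| = m+1 \leq k$.  Then $U \in \widehat{\fA}$.  Since $U$ contains
$\lambda$ and $\rho$, it omits some $z \in K$, and
$\lambda < z < \rho$.  So $U \rhd K$ fails although $|U| > |K|$, a
contradiction.
\end{proof}

\section{Cluster tilting subcategories of $\sD$}
\label{sec:tilting}

Theorem A is Theorem \ref{thm:A} below.  Theorem B is the combination
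of Theorems \ref{thm:flags} and \ref{thm:B}.

\begin{Definition}
A subcategory $\cT$ of $\sB$, $\sC$, or $\sD$ is {\em maximal
$1$-orthogonal} if, in that category,
\[
  \cT = \{\, X \mid \Ext^1(\cT,X) = 0 \,\}
      = \{\, X \mid \Ext^1(X,\cT) = 0 \,\}.
\]
It is {\em cluster tilting} if it is also functorially finite, that is,
precovering and preenveloping.
\end{Definition}

\begin{Remark}
\label{rmk:resolution}
Subcategories of $\sD$ correspond to subcategories of $\sC$ which
contain the projective objects, and the correspondence respects these
notions.  We will work in $\sC$, where the two orthogonality conditions
are equivalent by the $2$-Calabi-Yau property.

If $\cT$ is cluster tilting in $\sB$ or $\sC$, then a minimal
$\cT$-precover $T_0 \to X$ is surjective.  Its kernel $T_1$ satisfies
$\Ext^1(\cT,T_1) = 0$.  So each object $X$ has a resolution
$0 \to T_1 \to T_0 \to X \to 0$ with $T_0, T_1 \in \cT$ in which
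$T_1 \to T_0$ is a radical morphism.
\end{Remark}

\begin{Theorem}
\label{thm:A}
Let $\fA$ be a collection of $k$-subsets of $\BZ$.  Then $\add \fA$ is
maximal $1$-orthogonal in $\sC$ if and only if $\fA$ is a maximal
non-crossing collection.
\end{Theorem}

\begin{proof}
`Only if' follows from Remark \ref{rmk:known}.  For `if', the same
remark shows that $\Ext^1$ vanishes on $\add \fA$.  Let $X \in \sC$
satisfy $\Ext^1(M(J),X) = 0$ for each $J \in \fA$.  We must show
$X \in \add \fA$.

By Lemma \ref{lem:local}, we have $\Ext^1(M(K),X) = 0$ for each limit
$K$ of $\fA$.  By Theorem \ref{thm:flags}(2) and Lemma \ref{lem:union},
the module $M(L_p \cup R_q)$ is a summand of an extension of $M(L_p)$
by $M(R_q)$ whenever $|L_p \cup R_q| \leq k$.  Hence
\begin{equation}
\label{equ:orthogonal}
  \Ext^1(M(A),X) = 0 \quad \mbox{for each } A \in \widehat{\fA}.
\end{equation}

Choose a window $W = [a,b]$ with $a < b$ which contains $\supp X$ and
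is large enough for Lemma \ref{lem:local}.  Put
$\fN = \widehat{\fA}|_W$.  Let $\fM$ be a completion of
$\widehat{\fA}$.  By Proposition \ref{pro:filling} and Lemma
\ref{lem:completion}(2), each member of $\fM$ is in $\widehat{\fA}$ or
is an interval with more than $k$ elements.  If a trace of such an
interval has at most $k$ elements, then it is also the trace of a
$k$-interval.  So $\fM|_W$ consists of $\fN$ and some intervals with
more than $k$ elements.  As $\fM|_W$ is maximal, Remark
\ref{rmk:ws}(iii) gives the following.
\begin{itemize}
  \item[$(*)$]  A subset of $W$ which has at most $k$ elements and is
  weakly separated from all members of $\fN$ belongs to $\fN$.
\end{itemize}

For $A \in \fN$, let $A^+ = A \cup [b+1,b+k-|A|]$.  If
$|A| \geq |B|$ and $A \rhd B$, then $A^+ \rhd B^+$.  So the $k$-subsets
$A^+$ do not cross, and we can extend them to a maximal non-crossing
collection $\fP$ of $k$-subsets of $[a,b+k]$.

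Let $J \in \fP$.  By Remark \ref{rmk:ws}(iv) and $(*)$, there is
$A \in \widehat{\fA}$ with $J \cap W = A \cap W$.  Then
$\Ext^1(M(J),X) = 0$ by Lemma \ref{lem:local} and
\eqref{equ:orthogonal}.  Proposition \ref{pro:JKS} now shows that $X$
is a direct sum of modules $M(J)$ of rank one.  None of these $J$
crosses a member of $\fA$, so each is in $\fA$.
\end{proof}

The next criterion does not require the sets to be non-crossing.  For
$k = 2$ it is due to Ng \cite{Ng}.

\begin{Proposition}
\label{pro:precovering}
Let $\fA$ be any collection of $k$-subsets which contains all
$k$-intervals.  Then $\add \fA$ is precovering in $\sC$ if and only if
each limit of $\fA$ is a left-fountain.  It is preenveloping if and
only if each limit is a right-fountain.
\end{Proposition}

\begin{proof}
By Remark \ref{rmk:duality} it is enough to prove the first statement.

Suppose that each limit is a left-fountain, and that $X \in \sC$ has no
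precover.  List $\fA$ as $J_1, J_2, \ldots$.  Since $\sC$ is
$\Hom$-finite, for each $n$ there are $I_n \in \fA$ and a morphism
$v_n \colon M(I_n) \to X$ which does not factor through
$\add \{ J_1, \ldots, J_n \}$.  Passing to a subsequence, we can assume
that the $I_n$ have type $(p,K,q)$.  As $K$ is a left-fountain, there
is $J = P \cup K$ in $\fA$ with $|P| = p+q$ and $P < K \cup \supp X$.

Let $n$ be large.  By \eqref{equ:Hom}, $t^q$ is a morphism
$M(I_n) \to M(J)$.  The last $q$ elements of $I_n$ lie to the right of
$\supp X$, so $t^{k-q}v_n = 0$.  Since $V(X)$ is free, $v_n = t^q w$
for some $w \in V(X)$.  This $w$ is a morphism $M(J) \to X$.  Indeed,
the conditions in \eqref{equ:Hom} for the elements of $P$ are vacuous,
and those for the elements of $K$ are the same as for $v_n$.  So $v_n$
factors through $M(J)$ for all large $n$, a contradiction.

Conversely, suppose that $\add \fA$ is precovering.  Let $I_n$ be a
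sequence in $\fA$ of type $(p,K,q)$.  We can assume
$K \neq \emptyset$, so $q < k$.  Let $c < \min K$, and put
$H = [c-p-q+1,c] \cup K$.  Choose a precover of $M(H)$ with components
$w_s \colon M(J^s) \to M(H)$, where $J^s \in \fA$ and $s$ runs through
a finite set.

For large $n$, the element $t^q$ is a morphism $M(I_n) \to M(H)$.
Hence $t^q = \sum_s w_s u_s$ in $\Lambda$ for some morphisms
$u_s \colon M(I_n) \to M(J^s)$.  If $n$ is large enough, then
$t^{k-q}u_s = 0$ for each $s$, so $u_s \in t^q\Lambda$.  Therefore
there is an $s$ for which $w_s$ is a unit and $u_s$ is $t^q$ times a
unit.

Apply \eqref{equ:Hom1} to $w_s$.  It shows that $J^s$ is termwise at
most $H$.  Applied to $u_s$, it shows that the last $|K|$ elements of
$J^s$ are termwise at least those of $K$.  So $J^s = P \cup K$ with
$\max P \leq c$.  Since $c$ was arbitrary, $K$ is a left-fountain.
\end{proof}

\begin{Theorem}
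\label{thm:B}
For a maximal non-crossing collection $\fA$ of depth $r$, the following
are equivalent.
\begin{enumerate}
  \item  $\add \fA$ is cluster tilting in $\sC$.
  \item  $\add \fA$ is precovering in $\sC$.
  \item  $\add \fA$ is preenveloping in $\sC$.
  \item  $L_m = R_m$ for $0 \leq m \leq r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:flags}, condition (4) holds if and only if each
limit is a left-fountain, and also if and only if each limit is a
right-fountain.  So Proposition \ref{pro:precovering} makes (2), (3),
and (4) equivalent.  Theorem \ref{thm:A} then gives the equivalence
with (1).
\end{proof}

\begin{Example}
Let $k = 3$.  The sets
\[
  \{ 0,1,n \} \;\: (n \neq 0,1), \qquad
  \{ n-1,n,1 \} \;\: (n < 0), \qquad
  \{ 1,n,n+1 \} \;\: (n > 1)
\]
do not cross.  Any maximal non-crossing collection containing them has
both flags equal to $\emptyset \subset \{ 1 \} \subset \{ 0,1 \}$, so
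it gives a cluster tilting subcategory.

Now replace the middle family by $\{ n-1,n,0 \}$ for $n < 0$.  The sets
still do not cross, and we still get $L_2 = R_2 = \{ 0,1 \}$.  But now
$L_1 = \{ 0 \}$ and $R_1 = \{ 1 \}$, so the resulting maximal
$1$-orthogonal subcategories are not functorially finite.  Thus the
same integers can carry the fountains on both sides while the order in
which they enter the flags prevents functorial finiteness.  This cannot
happen for $k = 2$.
\end{Example}

\section{The cluster structure of $\sD$}
\label{sec:structure}

We turn to Theorem C.  In the sense of \cite{BIRS}, the cluster tilting
subcategories form a {\em cluster structure} if the following hold.
Each indecomposable object of a cluster tilting subcategory can be
exchanged for exactly one other object.  The two objects are linked by
a pair of approximation triangles.  The quivers of the subcategories
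have no loops or $2$-cycles, and exchange acts on them by
Fomin-Zelevinsky mutation.

By \cite[thm.\ II.1.6]{BIRS}, in a $\Hom$-finite $2$-Calabi-Yau
triangulated category with a cluster tilting subcategory, the absence
of loops and $2$-cycles implies all the other conditions.  Our proof of
this absence follows Gei\ss, Leclerc, and Schr\"{o}er \cite{GLS}, with
finite global dimension replaced by the following local result of
Igusa, Liu, and Paquette \cite[thm.\ 2.3]{ILP}.

{\em Let $\BC Q/I$ be a finite dimensional algebra with $I$ admissible,
and let $\sigma$ be an oriented cycle in $Q$.  If no cyclic permutation
of $\sigma$ occurs with non-zero coefficient in an element of $I$, then
some simple module at a vertex of $\sigma$ has infinite projective
dimension.}

The next lemma is a form of the higher Auslander-Reiten theory of
\cite{IY}.  We include the short proof.

\begin{Lemma}
\label{lem:AR}
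Let $\cT$ be cluster tilting in $\sC$, and let $T \in \cT$ be
indecomposable and non-projective.  There is an exact sequence
\[
  0 \to T \to B' \to B \to T \to 0
\]
with terms in $\cT$ which induces a projective resolution of the simple
contravariant functor $\mathsf{s}_T$ on $\cT$, and in which $T \to B'$
is minimal left almost split in $\cT$.
\end{Lemma}

\begin{proof}
Since $\sD$ has a Serre functor, $\sC$ has an almost split sequence
ending in $T$.  Compose its surjection with a $\cT$-precover and pass
to the minimal version.  This gives a surjection $B \to T$ which is
minimal right almost split in $\cT$.  Let $T^*$ be its kernel.  Then
$\Ext^1(-,T^*)|_{\cT} \cong \mathsf{s}_T$.  Moreover, $T^*$ has no
non-zero summand in $\cT$: the projection onto such a summand would
extend to $B$, contradicting minimality.

Take a resolution $0 \to B'' \to B' \to T^* \to 0$ as in Remark
\ref{rmk:resolution}.  Splicing it with $0 \to T^* \to B \to T \to 0$
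gives a projective resolution of $\mathsf{s}_T$.  On $\cT$, the
cokernel of $\Hom(B',-) \to \Hom(B'',-)$ is $\Ext^1(T^*,-)$.  By the
$2$-Calabi-Yau property, this is the simple covariant functor at $T$.
Since $B'' \to B'$ is radical, it follows that $B'' \cong T$ and that
$T \to B'$ is left almost split in $\cT$.  It is minimal because its
cokernel $T^*$ has no non-zero summand in $\cT$.
\end{proof}

\begin{Theorem}
The cluster tilting subcategories of $\sD$ form a cluster structure.
\end{Theorem}

\begin{proof}
Cluster tilting subcategories exist by Proposition
\ref{pro:realisation} and Theorem \ref{thm:B}.  Let $\cT$ be any one of
them, viewed in $\sC$.  We must exclude loops and $2$-cycles on the
non-projective vertices of its quiver.

Let $T, T' \in \cT$ be indecomposable and non-projective.  Choose a
basic object $G \in \cT$ such that $\add G$ contains all terms of the
sequences of Lemma \ref{lem:AR} for $T$ and $T'$.  The algebra
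$\End(G)$ is finite dimensional.  Write it as $\BC Q/I$ with $I$
admissible, and let $\fm$ be the arrow ideal.  Applying $\Hom(G,-)$ to
the two sequences shows that the simple modules at $T$ and $T'$ have
finite projective dimension.  Arrows between $T$ and $T'$ in the quiver
of $\cT$, and loops at them, give arrows of $Q$.

Since $I \subseteq \fm^2$, the result of \cite{ILP} rules out loops at
$T$ and $T'$.  Hence $T$ is not a summand of the term $B'$ in its
sequence, and so $\Ext^2_{\End(G)}(\mathsf{s}_T,\mathsf{s}_T) = 0$.
This space is dual to $e_T(I/(I\fm + \fm I))e_T$, where $e_T$ is the
idempotent at $T$; see \cite{Bongartz}.  Therefore
$e_T I e_T \subseteq \fm^3$, and likewise for $T'$.  If $\alpha\beta$
were a $2$-cycle through $T$ and $T'$, then neither $\alpha\beta$ nor
$\beta\alpha$ would occur in an element of $I$.  This contradicts the
result of \cite{ILP}.
\end{proof}

\section{Cluster tilting subcategories of $\sB$}
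\label{sec:B}

It remains to prove Theorem D; this is Theorem \ref{thm:D}.

\begin{Lemma}
\label{lem:closure}
Let $\fA$ be a maximal non-crossing collection whose two flags are
equal to $F_0 \subset \cdots \subset F_r$.  Put $\cA = \add \fA$ and
$\overline{\cA} = \add(\fA \cup \{ F_1, \ldots, F_r \})$.  Then
\[
  \overline{\cA} = \{\, Y \in \sB \mid \Ext^1(Y,\cA) = 0 \,\}
                 = \{\, Y \in \sB \mid \Ext^1(\cA,Y) = 0 \,\},
\]
and $\overline{\cA}$ is maximal $1$-orthogonal in $\sB$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Ext}, $\Ext^1$ vanishes on $\overline{\cA}$.  By
duality it is therefore enough to show that $\Ext^1(Y,\cA) = 0$ implies
$Y \in \overline{\cA}$.

Choose $a$ with $Y_a = V(Y)$, and embed $V(Y)$ into a free
$\Lambda$-module $V'$ of finite rank.  Define $Y' \in \sC$ by
$V(Y') = V'$ and
\[
  Y'_i = Y_i \;\: (i \geq a), \qquad
  Y'_{a-j} = \{\, v \in V' \mid t^j v \in V(Y) \,\} \;\: (j \geq 1).
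\]
By Theorem \ref{thm:B} there is a resolution
$0 \to T_1 \to T_0 \to Y' \to 0$ with $T_0, T_1 \in \cA$.  Since
$\Ext^1(Y,T_1) = 0$, the inclusion $Y \to Y'$ factors through $T_0$.

Apply the functor which sends $M$ to $M_a$ with the filtration
$M_{\max(i,a)}$.  It fixes $Y$, turns $Y \to Y'$ into an isomorphism,
and sends $M(J)$ to $M(J \cap [a,\infty))$.  So $Y$ is a summand of a
sum of monomial modules, and is therefore itself a sum of modules
$M(A)$.  By Remark \ref{rmk:known} and Lemma \ref{lem:Ext}(1), each
such $A$ is in $\fA \cup \fK$.  Finally,
$\fK = \{ F_0, \ldots, F_r \}$ by Theorem \ref{thm:flags}(3).
\end{proof}

\begin{Theorem}
\label{thm:D}
Let $\cB$ be a subcategory of $\sB$ whose indecomposable objects are
monomial.  Then $\cB$ is cluster tilting if and only if
$\cB = \overline{\cA}$ as in Lemma \ref{lem:closure} with $r = k-1$.
\end{Theorem}

\begin{proof}
Suppose $\cB = \overline{\cA}$ and $r = k-1$.  By Lemma
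\ref{lem:closure} and duality, it is enough to show that each
$Y \in \sB$ has a $\cB$-precover.  We argue as in the proof of
Proposition \ref{pro:precovering}.  Given a sequence $I_n$ in $\fA$ of
type $(p,F_m,q)$, we must factor all morphisms $M(I_n) \to Y$, for
large $n$, through a fixed object of $\cB$.

If $p,q > 0$, then $m \leq k-2$, while $F_{k-1} \subseteq F_m$ by Lemma
\ref{lem:K1}(2).  So this case does not occur.  If $q = 0$, then the
earlier argument applies, since it used freeness only to divide by
$t^q$.  If $p = 0$ and $n$ is large, then each morphism
$v \colon M(I_n) \to Y$ satisfies $t^m v = 0$.  By \eqref{equ:Hom} it
factors through $1 \colon M(I_n) \to M(F_m)$.

Conversely, suppose that $\cB$ is cluster tilting.  Let $\fA$ be the
collection of $k$-subsets $J$ with $M(J) \in \cB$, and put
$\cA = \add \fA$.  By Lemma \ref{lem:Ext}(2), for each $m < k$ there is
at most one $m$-set $K$ with $M(K) \in \cB$.

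Let $X \in \sC$, and take a resolution $0 \to T_1 \to T_0 \to X \to 0$
by $\cB$ as in Remark \ref{rmk:resolution}.  Since $V(X)$ is free, the
sequence splits after applying $V$.  Suppose that $T_1$ has a summand
$M(K)$ with $0 < |K| < k$.  As $V(M(K))$ has a local endomorphism ring,
some component $M(K) \to M(A)$ of $T_1 \to T_0$ is a split injection on
$V$, hence bijective on $V$.  Then $|A| = |K|$, so $A = K$ and the
component is an isomorphism.  This is impossible because
$T_1 \to T_0$ is radical.  So $T_1$ and $T_0$ are in $\sC$, and hence
in $\cA$.

It follows that $\cA$ is precovering in $\sC$.  It also follows that
$\fA$ is maximal, since the resolution of $M(J)$ splits if $J$ crosses
no member of $\fA$.  By Theorem \ref{thm:B}, the two flags of $\fA$
equal some $F_0 \subset \cdots \subset F_r$.  Lemma \ref{lem:closure}
gives $\cB \subseteq \overline{\cA}$.  Both are maximal $1$-orthogonal,
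so they are equal.

It remains to show $r = k-1$.  Choose a $(k-1)$-set $H$ with
$F_r < H$, put $Y = M(H)$, and take a resolution
$0 \to T_1 \to T_0 \to Y \to 0$ by $\cB$.  By \eqref{equ:Hom}, each
$v \in V(Y)$ with $t^r v = 0$ is a morphism $M(F_r) \to Y$, so it lifts
to $T_0$.  Hence the resolution stays exact on the kernels of $t^r$,
and $\delta(M) = \dim t^r V(M)$ is additive on it.  Now
\[
  \delta(M(J)) = k-r \;\: (J \in \fA), \qquad
  \delta(M(F_m)) = 0, \qquad
  \delta(Y) = k-1-r.
\]
So $k-r$ divides $k-1-r$, which forces $r = k-1$.
\end{proof}

\section{Questions}
\label{sec:questions}

Two problems are left open by the results above.

(1) For $k \geq 3$, is there a version of Theorem B for maximal
$1$-orthogonal subcategories which contain indecomposable modules of
higher rank?  If the ranks are unbounded, the fountains may have to be
infinitely generated modules.

(2) Is there a version of Theorems A and B in which $\BZ$ is replaced
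by a discrete subset of the circle with several accumulation points, as
in \cite{GHJ} for $k = 2$?

\end{document}
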